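\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,url}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\floatname{algorithm}{Mechanism}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Rev}{\mathit{Rev}}

\begin{document}

\title{Near-Optimal Bayesian Auctions with Nearly Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has $m$ items and faces $n$ players with independent item values in $[1,H]$. She can learn about the $nm$ distributions only by value queries and quantile queries. It is known that $O(\log H)$ queries per distribution give a constant fraction of the optimal revenue. We show that almost the same number gives a $1-\epsilon$ fraction, for additive players under any downward-closed constraint.
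For arbitrary distributions, $O(\epsilon^{-3}\log H\cdot\log(nm\epsilon^{-1}\log H))$ non-adaptive queries per distribution yield an {\em exactly} Bayesian incentive compatible (BIC) mechanism with a $1-\epsilon$ fraction of the optimal BIC revenue. For fixed $\epsilon$ and large $H$, this is optimal up to the last logarithm.
For regular distributions with bounded densities, $\tilde O(1/\epsilon)$ adaptive queries per distribution yield an exactly dominant-strategy incentive compatible (DSIC) mechanism with a $1-\epsilon$ fraction of the optimal DSIC revenue.
Both results come from a transformation that resamples the bids item by item. It also shows that if the probabilities in every marginal change by a factor $1\pm\gamma$, then the optimal BIC and DSIC revenues change by a factor $1\pm O(\gamma)$, whatever $n$ and $m$ are.

\medskip
\noindent{\bf Keywords:} mechanism design, multi-item auctions, query complexity, robustness, exact incentive compatibility
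\end{abstract}

\section{Introduction}

The optimal multi-item auction depends on the players' value distributions in an intricate way, and a real seller never has those distributions in full. Chen, Li, Li and Lu~\cite{CLLL} asked how much of them she needs. In their model she may ask what fraction of a distribution lies above a given value, or which value sits at a given quantile. For values in $[1,H]$ they showed that $\Theta(\log H)$ such queries per distribution are necessary and sufficient for a constant approximation. Their ratios approach $8$ for additive players and $24$ for unit-demand players, and they reach $1+\epsilon$ for a single item.

These constants come from the simple mechanisms that they run on the learned distributions. Competing with the optimal mechanism itself raises two difficulties. The first is dimension. When $nm$ is large, two product distributions whose marginals agree to within one percent can be nearly disjoint, and a mechanism tuned to one of them may fail on the other. Accordingly, the general guarantees of~\cite{GW,BCD} require each marginal to be known with an error that is polynomially small in $n$ and $m$. The second is incentives. A mechanism that is BIC for the learned prior is at best approximately BIC for the true one. The standard repair draws a number of samples that is exponential in $m$~\cite{DW,RW,COVZ}.

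In this work we overcome both difficulties. The seller can obtain almost all of the optimal revenue, with exact incentives, while the number of queries to each distribution depends on $n$ and $m$ only through logarithms.

\subsection{Main Results}

Table~\ref{table:main} lists the bounds. We write $\OPT_B$ and $\OPT_D$ for the optimal BIC and DSIC revenues. The new results hold under every downward-closed constraint on the allocation, so they cover additive and unit-demand auctions.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|l|}
\hline
Distributions & Auctions & Incentives & Revenue & Queries\\
\hline
In $[1,H]$ \cite{CLLL} & Additive & DSIC & $\OPT_B/(8+\epsilon)$ & $O(nm\epsilon^{-1}\log H)$\\
In $[1,H]$ \cite{CLLL} & Unit-demand & DSIC & $\OPT_B/(24+\epsilon)$ & $O(nm\epsilon^{-1}\log H)$\\
In $[1,H]$ (Thm.~\ref{thm:bic}) & All & BIC & $(1-\epsilon)\OPT_B$ & $O(nm\epsilon^{-3}\log H\log\frac{nm\log H}{\epsilon})$\\
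In $[1,H]$ (Thm.~\ref{thm:lower}) & All & BIC & $\OPT_B/2$ & $\Omega(nm\log H)$\\
\hline
Regular \cite{CLLL} & Single-item & DSIC & $(1-\epsilon)\OPT_D$ & $O(n\epsilon^{-1}\log\frac{n}{\epsilon})$\\
Regular (Thm.~\ref{thm:dsic}) & All & DSIC & $(1-\epsilon)\OPT_D$ & $O(nm\epsilon^{-1}\log^2\frac{nmH\Lambda}{\epsilon})$\\
\hline
\end{tabular}
\caption{Query complexity. In the last row the queries are adaptive, the values lie in $[1,H]$, and the densities are at most $\Lambda$. In all other rows the queries are non-adaptive.}
\label{table:main}
\end{table}

The move from DSIC to BIC in the third row cannot be avoided, because $\OPT_D$ can be smaller than $\OPT_B$ by a constant factor~\cite{Yao17}.

Behind both upper bounds is Theorem~\ref{thm:lipschitz}, which does not mention queries. If two product priors satisfy $e^{-\gamma}\cD_{ij}\le\hD_{ij}\le e^{\gamma}\cD_{ij}$ for every player $i$ and item $j$, then
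\[
\OPT(\cD)\ge(1-14\gamma)\,\OPT(\hD),
\]
for BIC and DSIC revenue alike. The bound does not involve $n$, $m$, $H$ or the social welfare.

\subsection{Discussions}

\subparagraph*{Resampling Item by Item.}
The seller does not run the learned mechanism on the bids. She independently replaces a small fraction of the $nm$ bids by artificial values, chosen so that every coordinate has {\em exactly} the learned distribution. An item won with an artificial value is discarded, and its winner is refunded. This preserves incentives exactly.

The refunds could be much larger than the revenue if a player's utility were large on many items at once. But the item values are independent, so a high utility on two disjoint sets of items is quadratically less likely than a high utility on one. This bounds the refunds by a small multiple of the optimal revenue.

\subparagraph*{What the Seller Keeps Private.}
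Our BIC mechanism makes one quantile query to each distribution, at a random quantile. The answer is treated like any other coin of the mechanism and is not shown to the players before they bid. All other queries are deterministic and may be public. The DSIC mechanism may publish all of its queries.

\subparagraph*{Sample Complexity.}
Gonczarowski and Weinberg~\cite{GW} learn a near-optimal, approximately BIC auction from polynomially many samples, and ask whether exact BIC is possible. We obtain exact BIC in the query model. Since we use exact answers to value queries, this does not answer their question about samples. No bound like ours can hold for samples: for a single item, $\Omega(nH\epsilon^{-2})$ samples from each distribution are already necessary~\cite{GHZ}.

\subparagraph*{Distributions within Bounded Distance.}
The robustness theorems of~\cite{BCD} lose additive terms that grow with $n$, $m$ and $H$. Those of~\cite{MMPT} measure total variation distance between whole priors, which is close to $1$ in our setting. Theorem~\ref{thm:lipschitz} assumes multiplicative closeness, but only for each marginal, and its loss is multiplicative.

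\subsection{Other Related Works}

Hu, Huang, Shen and Wang~\cite{HHSW} study quantile queries and targeted samples for single-item auctions. Pricing queries, which return one random purchase decision, are studied in~\cite{LSTW,JTWZ}.

Several of our ingredients are borrowed. Matching types to surrogates is due to~\cite{HKM,BH}, and was adapted to revenue in~\cite{DW,RW,COVZ} using the price discount attributed to Nisan in~\cite{BBHM}. We use this matching only in the analysis (Lemma~\ref{lem:perturb}), with a new bound on its loss. Random rescaling of bids appears in~\cite{BKS}, where it serves to compute payments. Charging a player's non-favorite items to entry fees follows~\cite{BILW,Yao15,CDW}. Lemma~\ref{lem:second} does this for an arbitrary menu, using the splitting argument of van den Berg and Kesten~\cite{BK}.

\subsection{Future Directions}

Our results concern information, not computation: the seller must optimize over mechanisms for the learned prior. We have not determined the best dependence on $\epsilon$. Our DSIC theorem needs regularity, bounded values and bounded densities. Finally, the refunds use additivity over the allocated items, so the transformation does not apply as it stands to general sub-additive players.

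\section{Preliminaries}

\subsection{Bayesian Auctions}\label{sec:prelim}

Let $N$ be the set of players, $M$ the set of items, and $d=nm$. We write $e=(i,j)$ for a player-item pair. The values $v_e\sim\cD_e$ are independent, and $\cD=\times_e\cD_e$. Every distribution in this paper has bounded support in $\bR_+$. The true ones are supported in $[1,H]$, with $H\ge2$.

An allocation is a set $X\in\cF$, where $\cF\subseteq2^{N\times M}$ is downward-closed and contains all singletons. Player $i$ values it at $\sum_{j:(i,j)\in X}v_{ij}$. In an additive auction, $\cF$ only requires that each item be sold at most once. In a unit-demand auction it also gives each player at most one item. This loses nothing, since a larger bundle can be cut down to the item with the highest bid.

Mechanisms may be randomized. When player $i$ bids $t\in\bR_+^m$, let $x_i(t)\in[0,1]^m$ be his allocation probabilities and $p_i(t)$ his expected payment. For BIC, these are averaged over the mechanism's coins and the others' truthful bids. For DSIC, they are averaged over the coins only, and the others' bids are fixed and suppressed in the notation. In both cases we require, for all $t$ and $t'$,
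\[
t\cdot x_i(t)-p_i(t)\ \ge\ \max\{0,\ t\cdot x_i(t')-p_i(t')\}.
\]
When a statement holds for either notion, we say {\em truthful} and write $\OPT(\cD)$ for the supremum of the revenue $\Rev(\cM;\cD)$ over truthful mechanisms. Posting a price for a single pair shows that
\begin{equation}\label{eq:single}
\OPT(\cD)\ge z\Pr[v_e\ge z]\qquad\text{for all $e$ and $z$}.
\end{equation}
In particular $\OPT(\cD)\ge1$ for the true prior.

We assume $p_i\ge0$. This is without loss of generality: if $c=\sup_t(-p_i(t))$ is positive, then every type has utility at least $c$, and all payments can be raised by $c$. The {\em menu} of player $i$ is the closure of the set of {\em options} $(x_i(t),p_i(t))$, together with $(0,0)$. His {\em utility function} is
\[
u_i(t)=\max\{t\cdot x-p:\ (x,p)\text{ is in the menu}\},\qquad t\in\bR_+^m .
\]
It is continuous, non-negative and non-decreasing.

It suffices to define a truthful mechanism on a bounded set of bids of probability one for each player. If exactly one player bids outside his set, give him his best option and serve nobody else. If two or more do so, serve nobody. This extension is feasible and truthful, and has the same revenue. Thus we may assume that all menus are compact.

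\subsection{Query Complexity}

A {\em value query} $z$ to $\cD_e$ returns $q_e(z)=\Pr[v_e\ge z]$. A {\em quantile query} $q\in(0,1]$ returns $\max\{z:q_e(z)\ge q\}$. The answer to a uniformly random quantile query is distributed according to $\cD_e$.

The seller knows $\cF$ and $H$, and makes all queries before she sees the bids. Her queries may be randomized. They are {\em non-adaptive} if they do not depend on earlier answers. Random queries count among the mechanism's coins, and the mechanism must be exactly truthful for every prior in the class considered.

\section{Lower Bounds}

The lower bound of~\cite{CLLL} is stated for DSIC mechanisms. We first check that their equal-revenue construction also works when the mechanism is only BIC, on average over its queries.

\begin{theorem}\label{thm:lower}
Let $H\ge\max\{10^{22},d^2\}$. A BIC mechanism with non-adaptive queries that earns $\OPT_B(\cD)/2$ for every $\cD$ with values in $[1,H]$ makes $\Omega(nm\log H)$ queries in expectation.
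\end{theorem}

\begin{proof}
Let $h=\sqrt H$, $B=10^{11}$, $K=\lfloor\log_Bh\rfloor$ and $t_k=hB^k$. The base distribution is supported on $\{t_0,\dots,t_K\}$ and has $\Pr[v\ge t_k]=B^{-k}$. For $0\le k<K$, a query {\em hits} $(e,k)$ if it is made to $\cD_e$ and is a value in $(t_k,t_{k+1})$ or a quantile in $(B^{-k-1},B^{-k}]$. Each query hits at most one such pair. If fewer than $dK/100$ queries are made in expectation, then some $(e,k)$ is hit with probability below $1/100$. Fix it, and write $e=(i,j)$.

Put $b_l=10^lt_k$. In instance $l\in\{1,\dots,10\}$, the distribution $\cD_e$ is the base distribution with the atom at $t_k$ moved to $b_l$. All other values equal $1$. By (\ref{eq:single}), the optimal revenue is at least $10^lh$.

Let $x_l(t)$ be the probability that $e$ is allocated in instance $l$ when the bid on $e$ is $t$ and all other bids are $1$. Unless $(e,k)$ is hit, the ten instances give the same answers. Hence $|x_l(t)-x_1(t)|\le0.01$. Some $l$ has $x_1(b_l)-x_1(b_{l-1})\le0.1$, and for this $l$ we get $x_l(b_l)-x_l(b_{l-1})\le0.12$.

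By truthfulness $x_l$ is non-decreasing, and the utility of player $i$ at $v_e=t$ is at least $\int_1^tx_l$. All pairs other than $e$ have total value less than $d$. So, with $\tau(y)=\inf\{t\ge1:x_l(t)\ge y\}$, the revenue is at most
\[
d+\bE\Big[v_e\,x_l(v_e)-\int_1^{v_e}x_l\Big]=d+\int_0^{x_l(H)}\tau(y)\Pr[x_l(v_e)\ge y]\,dy .
\]
The integrand is always at most $10^lh$. If $y\le x_l(b_{l-1})$, then $\tau(y)\le b_{l-1}$ and it is at most $10^{l-1}h$. If $y>x_l(b_l)$, then $x_l(v_e)\ge y$ forces $v_e\ge t_{k+1}$ and it is at most $h$. Since $d\le h$, the revenue is at most $(0.1+0.1+0.12)10^lh$, which is less than half of the optimum.
\end{proof}

\section{Resampling the Bids Item by Item}

In this section we turn a mechanism for a known prior $\hD$ into a mechanism for $\cD$. Everything holds for both BIC and DSIC.

\subsection{The Resampling Mechanism}

A {\em resampling from $\cD$ to $\hD$} consists of random pairs $(\xi_e,w_e)$ with the following properties.
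\begin{itemize}
\item The coins used for different $e$ are independent of each other and of the values.
\item Each $e$ is either {\em live}, meaning $0<\xi_e\le1$ and $w_e=0$, or {\em replaced}, meaning $\xi_e=0$ and $w_e\ge0$.
\item The {\em surrogate} $s_e=\xi_ev_e+w_e$ has distribution $\hD_e$.
\end{itemize}
The resampling has {\em error $(\gamma,\kappa)$} if every replacement can be labeled {\em ordinary} or {\em exceptional}, using only the coins of its own pair, so that
\[
\Pr[e\text{ has an ordinary replacement}\mid s_e]\le\gamma\ \text{ for all }e,
\qquad
\sum_e\bE\big[w_e\,{\bf I}_{e\text{ has an exceptional replacement}}\big]\le\kappa .
\]
Given a truthful mechanism $\hM$ for $\hD$, with utility functions $\hat u_i$, we define $\cM_{RS}$ in Mechanism~\ref{mech:rs}. In the DSIC case, $\hat u_i$ is the utility function that $\hM$ offers when the others bid $s_{-i}$.

\begin{algorithm}[htbp]
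\caption{The Resampling Mechanism $\cM_{RS}$}
\label{mech:rs}
\begin{algorithmic}[1]
\STATE Draw $(\xi_e,w_e)$ for all $e$. Collect the bids $b$ and set $s_e=\xi_eb_e+w_e$.
\STATE Run $\hM$ on $s$, obtaining an allocation $\hat X$ and payments $\hat P_i$.
\STATE Allocate each $e\in\hat X$ with probability $\xi_e$, and discard it otherwise.
\STATE Charge player $i$ the amount $\hat P_i-\sum_{j:(i,j)\in\hat X}w_{ij}+\hat u_i(w_i)$, where $w_i=(w_{ij})_{j\in M}$.
\end{algorithmic}
\end{algorithm}

The following key lemma is proved in Section~\ref{sec:second}.

\begin{lemma}\label{lem:rs}
If the resampling has error $(\gamma,\kappa)$, then $\cM_{RS}$ is truthful for $\cD$ and
\[
\Rev(\cM_{RS};\cD)\ \ge\ \Rev(\hM;\hD)-7\gamma\,\OPT(\hD)-\kappa .
\]
If $\hM$ is DSIC, then for every fixed choice of the pairs $(\xi_e,w_e)$, mechanism $\cM_{RS}$ is DSIC and has non-negative expected payments.
\end{lemma}

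\begin{theorem}\label{thm:lipschitz}
Let $\gamma>0$, and suppose that $e^{-\gamma}\cD_{ij}\le\hD_{ij}\le e^{\gamma}\cD_{ij}$ as measures for all $i,j$. Then $\OPT(\cD)\ge(1-14\gamma)\OPT(\hD)$, for both BIC and DSIC revenue.
\end{theorem}

\begin{proof}
Let $\rho=\exp(-\gamma)$. With probability $\rho$, let $e$ be live with $\xi_e=1$. Otherwise replace it, drawing $w_e$ from the probability measure $(\hD_e-\rho\cD_e)/(1-\rho)$. Then $s_e\sim\hD_e$. Given $s_e$, the probability of a replacement is
\[
1-\rho\,\frac{d\cD_e}{d\hD_e}(s_e)\ \le\ 1-\rho^2\ \le\ 2\gamma .
\]
So this resampling has error $(2\gamma,0)$. Apply Lemma~\ref{lem:rs} and take the supremum over $\hM$.
\end{proof}

\subsection{The Second Utility}\label{sec:second}

For $A\subseteq M$, let $t_A$ be the vector $t$ with all coordinates outside $A$ set to zero. The {\em second utility} of a utility function $u$ is
\[
u^{(2)}(t)=\max_{A\cap A'=\emptyset}\ \min\{u(t_A),\,u(t_{A'})\}.
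\]
The players' expected utilities can exceed $\OPT$ by an unbounded factor. Their second utilities cannot.

\begin{lemma}\label{lem:second}
Let $\cM$ be truthful for a product prior $\cD$.
\begin{enumerate}
\item[(a)] $\sum_i\bE\,u_i^{(2)}(v_i)\le2\,\OPT(\cD)$.
\item[(b)] Let $(x,p)$ be in player $i$'s menu, let $t\in\bR_+^m$, and let $j$ maximize $t_jx_j$. Then $\sum_{k\ne j}t_kx_k\le2u_i^{(2)}(t)+2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $i$, and in the DSIC case also fix the others' bids. Write $u=u_i$ and $t=v_i$. We first show that for every $z>0$,
\begin{equation}\label{eq:bk}
\Pr[u^{(2)}(t)\ge z]\le\Pr[u(t)\ge z]^2 .
\end{equation}
Let $t'$ be an independent copy of $t$, and let $t^{k}=(t'_1,\dots,t'_k,t_{k+1},\dots,t_m)$. Let $E_k$ be the event that there are sets $A,A'$ with
\[
A\cap A'\subseteq\{1,\dots,k\},\qquad u(t_A)\ge z,\qquad u(t^k_{A'})\ge z .
\]
Then $E_0$ is the event on the left of (\ref{eq:bk}), and $E_m$ implies that both $u(t)$ and $u(t')$ are at least $z$. It suffices to show $\Pr[E_{k-1}]\le\Pr[E_k]$.

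Condition on all coordinates except $t_k$ and $t'_k$. Let $U$ be the set of values of $t_k$ for which $E_{k-1}$ has a witness $(A,A')$ with $k\notin A'$. Let $U'$ be the corresponding set for witnesses with $k\notin A$. Then $E_{k-1}$ occurs exactly when $t_k\in U\cup U'$, and $E_k$ occurs whenever $t_k\in U$ or $t'_k\in U'$. Both sets are upward-closed subsets of the line, so one contains the other. Hence the conditional probability of $E_k$ is at least that of $E_{k-1}$, and (\ref{eq:bk}) follows.

Let $F_i=\sup_{z>0}z\Pr[u(t)\ge z]$. By (\ref{eq:bk}),
\[
\bE\,u^{(2)}(t)\le\int_0^\infty\min\{1,F_i^2/z^2\}\,dz=2F_i .
\]
Now add an entry fee $z_i$ for each player, depending in the DSIC case on the others' bids. Run $\cM$ on all the bids. If $u_i(b_i)\ge z_i$, charge player $i$ an additional $z_i$. Otherwise discard his items and charge him nothing. This mechanism is feasible and truthful. Since $p_i\ge0$, it collects at least $z_i\Pr[u_i(v_i)\ge z_i]$ from player $i$. Optimizing the fees gives $\sum_i\bE F_i\le\OPT(\cD)$, which proves (a).

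(b) Sort the items by decreasing $t_kx_k$ and put them alternately into $A$ and $A'$. Both $t_A\cdot x$ and $t_{A'}\cdot x$ are at least $\frac12\sum_{k\ne j}t_kx_k$. The claim follows from $u_i(t_A)\ge t_A\cdot x-p$ and $u_i(t_{A'})\ge t_{A'}\cdot x-p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
The allocation is feasible because $\cF$ is downward-closed. Fix player $i$ and his pairs $(\xi_i,w_i)$, and let $(\hat x_i,\hat p_i)$ be his allocation and payment rule in $\hM$. In the BIC case, the others' surrogates are distributed as $\hD_{-i}$ and are independent of $(\xi_i,w_i)$. So this rule is exactly the one he faces. In the DSIC case we simply fix $s_{-i}$.

Write $\circ$ for the coordinatewise product. If his value is $v_i$ and his bid produces the surrogate $s_i$, then his expected utility in $\cM_{RS}$ is
\[
(\xi_i\circ v_i+w_i)\cdot\hat x_i(s_i)-\hat p_i(s_i)-\hat u_i(w_i).
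\]
Up to the constant $\hat u_i(w_i)$, this is the utility in $\hM$ of the type $\xi_i\circ v_i+w_i$ when it bids $s_i$. It is therefore maximized by $b_i=v_i$. The maximum is $\hat u_i(\xi_i\circ v_i+w_i)-\hat u_i(w_i)\ge0$. This proves truthfulness.

His expected payment is $\hat p_i(s_i)-\ell_i$, where $\ell_i=w_i\cdot\hat x_i(s_i)-\hat u_i(w_i)$. Since $\hat u_i(w_i)$ is at least both $0$ and $w_i\cdot\hat x_i(s_i)-\hat p_i(s_i)$,
\[
\ell_i\le\min\{\hat p_i(s_i),\ w_i\cdot\hat x_i(s_i)\}.
\]
In particular the expected payment is non-negative. On a replaced pair $w_{ij}=s_{ij}$, and on a live pair $w_{ij}=0$. Hence
\[
\ell_i\ \le\sum_{j\text{ ordinary}}\min\{\hat p_i(s_i),\ s_{ij}\hat x_{ij}(s_i)\}\ +\sum_{j\text{ exceptional}}w_{ij}.
\]
By independence across pairs, conditional on the whole profile $s$, each pair has an ordinary replacement with probability at most $\gamma$. Bounding the term of the largest $s_{ij}\hat x_{ij}(s_i)$ by $\hat p_i(s_i)$, and the other terms by Lemma~\ref{lem:second}(b), gives
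\[
\sum_j\min\{\hat p_i(s_i),\ s_{ij}\hat x_{ij}(s_i)\}\le3\hat p_i(s_i)+2\hat u_i^{(2)}(s_i).
\]
Since $s\sim\hD$, Lemma~\ref{lem:second}(a) now yields
\[
\sum_i\bE\,\ell_i\le\gamma\big(3\Rev(\hM;\hD)+4\OPT(\hD)\big)+\kappa\le7\gamma\,\OPT(\hD)+\kappa. \qedhere
\]
\end{proof}

\section{The Query Complexity for Bounded Distributions}

Finitely many queries cannot approximate an arbitrary distribution multiplicatively, since they do not locate its atoms. We therefore blur each value slightly. Value queries then approximate the blurred distribution well, and one random quantile query corrects the remaining error exactly.

\subsection{The Query Scheme and the Mechanism}

Given $\epsilon\in(0,1)$, set
\[
\lambda=\ln\frac{8d(1+\ln H)}{\epsilon},\qquad A=\frac{\epsilon^2}{1200},\qquad
\eta=\frac A\lambda,\qquad\delta=\frac{\epsilon\eta}{64},\qquad\rho=\exp(-\delta/\eta).
\]
Note that $\delta\le\eta\le A$. Let $Y$ have a density $g$ that is proportional to $\exp(-|y-A|/\eta)$ for $y\ge0$ and is zero for $y<0$. The normalizing factor is at most $1/\eta$. For $z\ge1$, the variable $\ln z-Y$ has density
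\[
f_z(\sigma)=g(\ln z-\sigma).
\]
Let $z^+$ be the smallest number of the form $\exp(k\delta)$, with $k$ an integer, that is strictly larger than $z$. Then $0<\ln z^+-\ln z\le\delta$. Since $\ln g$ is $(1/\eta)$-Lipschitz on $[0,\infty)$,
\begin{equation}\label{eq:ratio}
\rho f_z(\sigma)\le f_{z^+}(\sigma)\ \text{ for all }\sigma,
\qquad
\rho f_{z^+}(\sigma)\le f_z(\sigma)\ \text{ for }\sigma\le\ln z .
\end{equation}
By the first inequality,
\[
C_z=\frac{f_{z^+}-\rho f_z}{1-\rho}
\]
is a probability density for every $z$. Mechanism~\ref{mech:bic} defines $\cM_B$.

\begin{algorithm}[htbp]
\caption{Mechanism $\cM_B$ for Bounded Distributions}
\label{mech:bic}
\begin{algorithmic}[1]
\STATE For each $e$, make value queries at $\exp(k\delta)$ for $1\le k\le(\ln H)/\delta$. They determine the distribution of $v_e^+$. Let $\hD_e$ be the distribution of $v_e^+\exp(-Y)$, with $Y$ independent of $v_e$.
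\STATE For each $e$, make one uniformly random quantile query. Keep its answer $z_e$ private.
\STATE Using only the answers from Step 1, choose a BIC mechanism $\hM$ for $\hD$ with revenue at least $(1-\epsilon/32)\OPT_B(\hD)$.
\STATE Independently for each $e$, with probability $\rho$ let $e$ be live and set $\xi_e=\exp(-Y_e)$ for a fresh copy $Y_e$ of $Y$. Otherwise replace $e$, drawing $\ln w_e$ from $C_{z_e}$.
\STATE Run $\cM_{RS}$ with $\hM$ and these pairs $(\xi_e,w_e)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bic}
For every $\epsilon\in(0,1)$, every downward-closed $\cF$ and every product prior $\cD$ with values in $[1,H]$, mechanism $\cM_B$ is BIC, makes
\[
O\Big(\frac{nm\log H}{\epsilon^3}\cdot\log\frac{nm\log(2H)}{\epsilon}\Big)
\]
non-adaptive queries, and has $\Rev(\cM_B;\cD)\ge(1-\epsilon)\OPT_B(\cD)$.
\end{theorem}

We must show that blurring the values does not destroy the optimal revenue. The next lemma does this, and is proved after the theorem.

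\begin{lemma}\label{lem:perturb}
Let the pairs $(t_e,s_e)$ be independent across $e$, with $t\sim\cD$ and $s\sim\cD'$. Suppose that $0<s_e\le t_e$ and $\bE[t_e/s_e\mid t_e]\le1+a$ for all $e$, where $a>0$. Then
\[
\OPT_B(\cD')\ge(1-6\sqrt a)\,\OPT_B(\cD).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
The number of queries is at most $d(1+(\ln H)/\delta)$, which is the stated bound.

\subparagraph{The surrogates have the right distribution.}
Both $v_e$ and $z_e$ are distributed as $\cD_e$. So $\ln s_e$ has density
\[
\rho\,\bE f_{v_e}+(1-\rho)\,\bE\,C_{z_e}
=\rho\,\bE f_{v_e}+\bE f_{z_e^+}-\rho\,\bE f_{z_e}
=\bE f_{v_e^+}.
\]
The unknown terms cancel, and $s_e\sim\hD_e$ exactly. The coins for different pairs are independent, and $\hM$ does not depend on them. Thus Steps 2 and 4 define a resampling from $\cD$ to $\hD$, and $\cM_B$ is BIC by Lemma~\ref{lem:rs}.

\subparagraph{The error of the resampling.}
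Call a replacement ordinary if $w_e\le z_e$, and exceptional otherwise. By the second inequality in (\ref{eq:ratio}), the density of $\ln s_e$ restricted to ordinary replacements is
\[
\bE\big[(f_{z_e^+}(\sigma)-\rho f_{z_e}(\sigma))\,{\bf I}_{\sigma\le\ln z_e}\big]\le(1-\rho^2)\,\bE f_{z_e^+}(\sigma).
\]
So we may take $\gamma=2\delta/\eta=\epsilon/32$.

Above $\ln z_e$ the density $f_{z_e}$ vanishes. Hence, given $z_e$, an exceptional replacement has probability at most
\[
\Pr[Y\le\delta]\le\frac\delta\eta\exp\Big(\frac{\delta-A}{\eta}\Big)\le\exp(-\lambda),
\]
and it has $w_e\le z_e^+\le2z_e$. By (\ref{eq:single}),
\[
\bE z_e=1+\int_1^Hq_e(z)\,dz\le(1+\ln H)\OPT_B(\cD).
\]
So we may take $\kappa=2d\exp(-\lambda)(1+\ln H)\OPT_B(\cD)=\frac\epsilon4\OPT_B(\cD)$. Lemma~\ref{lem:rs} gives
\begin{equation}\label{eq:bic1}
\Rev(\cM_B;\cD)\ge\Big(1-\frac\epsilon4\Big)\OPT_B(\hD)-\frac\epsilon4\OPT_B(\cD).
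\end{equation}

\subparagraph{The optimal revenue under $\hD$.}
Let $t\sim\cD$, and put $s_e=t_e^+\exp(-\delta-Y_e)$. The distribution $\cD'$ of $s$ is $\hD$ scaled down by $\exp(-\delta)$, so $\OPT_B(\hD)\ge\OPT_B(\cD')$. We have $1\le t_e/s_e\le\exp(\delta+Y_e)$. Conditional on $Y\ge A$, the variable $Y-A$ is exponential with mean $\eta$. Therefore
\[
\bE\exp(\delta+Y)\le\frac{\exp(\delta+A)}{1-\eta}\le\exp(4A)\le1+8A .
\]
Since $6\sqrt{8A}\le\epsilon/2$, Lemma~\ref{lem:perturb} gives $\OPT_B(\hD)\ge(1-\epsilon/2)\OPT_B(\cD)$. Together with (\ref{eq:bic1}), this proves the theorem.
\end{proof}

\subsection{Perturbing the Values}

We use Kantorovich duality in the following form~\cite[Theorem~5.10]{Villani}. Take two probability measures on compact metric spaces, and a continuous function $c$ on the product. Then there are a coupling that maximizes $\bE\,c$ and a continuous function $\psi$ such that, almost surely under this coupling, $o$ maximizes $c(s,\cdot)-\psi(\cdot)$. We may shift $\psi$ so that its minimum is $0$.

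\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
We may assume $6\sqrt a<1$. Let $\cM$ be BIC for $\cD$. Fix a player $i$ and drop his index, so that $t$ and $s$ now denote his two value vectors.

\subparagraph{The expected regret is small.}
Write $(x,p)=(x(t),p(t))$, and let $(y,p')$ be a best option for $s$. The regret of $s$ from taking the option of $t$ is
\[
r=u(s)-(s\cdot x-p)=s\cdot(y-x)-p'+p\ \ge0 .
\]
Type $t$ weakly prefers $(x,p)$, so $t\cdot(y-x)-p'+p\le0$, and hence $r\le(t-s)\cdot(x-y)$. Let $j$ maximize $t_jx_j$, and let $\Delta=\max\{0,x_j-y_j\}$. Then
\begin{equation}\label{eq:regret}
r\le\sum_{k\ne j}(t_k-s_k)x_k+\Big(\frac{t_j}{s_j}-1\Big)s_j\Delta .
\end{equation}

We bound $s_j\Delta$ in two ways. First,
\[
s_j\Delta\le t_jx_j\le u(t_{\{j\}})+p .
\]
Second, $r\ge0$ gives
\[
s_j(x_j-y_j)\le s_{M\setminus\{j\}}\cdot y-p'+p\le u(t_{M\setminus\{j\}})+p ,
\]
and the right-hand side is non-negative. The two sets of items are disjoint, so $s_j\Delta\le u^{(2)}(t)+p$.

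The index $j$ is determined by $t$. Also $\bE[t_k-s_k\mid t]\le at_k$, since $1-s_k/t_k\le t_k/s_k-1$. Taking conditional expectations in (\ref{eq:regret}) and using Lemma~\ref{lem:second}(b), we get
\[
\bE[r\mid t]\le3a\big(u^{(2)}(t)+p(t)\big).
\]
Summing over the players and using Lemma~\ref{lem:second}(a),
\begin{equation}\label{eq:totalregret}
\sum_i\bE\,r_i\le9a\,\OPT_B(\cD).
\end{equation}

\subparagraph{A mechanism for $\cD'$.}
Let $\beta=3\sqrt a$. For a type $s$ and an option $o=(x,p)$ in the menu, define
\[
c(s,o)=\max\{0,\ s\cdot x-(1-\beta)p\}.
\]
Apply Kantorovich duality to the distribution $\cD'_i$ of $s$ and the distribution of the option $(x(t),p(t))$. Let $\pi$ be the optimal coupling and $\psi\ge0$ the dual function. Do this for every player.

When a player bids $s$, draw $o=(x,p)$ from $\pi$ conditional on $s$. Then draw a type $\tilde t$ from $\cD_i$ conditional on its option being $o$. Run $\cM$ on the types $\tilde t$ to obtain an allocation. Let $\chi$ indicate that $s\cdot x\ge(1-\beta)p$. The player keeps his items if $\chi=1$, and he pays $\chi(1-\beta)p+\psi(o)$. This is well defined on a set of bids of probability one, on which $o$ also almost surely maximizes $c(s,\cdot)-\psi(\cdot)$. We extend it to other bids as in Section~\ref{sec:prelim}.

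Under truthful bids, the types $\tilde t$ are distributed as $\cD$. So a player whose option is $o=(x,p)$ is allocated $x$ by $\cM$. Whatever he bids, a player of type $s$ has utility at most $\max_o\{c(s,o)-\psi(o)\}$, and bidding $s$ attains it. This maximum is non-negative because $\min\psi=0$. Thus the mechanism is BIC for $\cD'$.

\subparagraph{Its revenue.}
Pairing $s$ with the option of $t$ is one of the couplings. By the optimality of $\pi$,
\[
\bE_\pi c\ \ge\ \bE\,u(s)-\bE\,r+\beta\,\bE\,p(t).
\]
On the other hand $c(s,o)=\chi(s\cdot x-p+\beta p)\le u(s)+\beta\chi p$. Hence $\bE_\pi[\chi p]\ge\bE\,p(t)-\bE\,r/\beta$. Since $\psi\ge0$, inequality (\ref{eq:totalregret}) shows that the total revenue is at least
\[
(1-\beta)\Big(\Rev(\cM;\cD)-\frac{9a}{\beta}\OPT_B(\cD)\Big).
\]
Taking the supremum over $\cM$ gives $\OPT_B(\cD')\ge(1-3\sqrt a)^2\OPT_B(\cD)$, and the lemma follows.
\end{proof}

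\section{Dominant-Strategy Auctions with Regular Distributions}

The matching in Lemma~\ref{lem:perturb} preserves only Bayesian incentives. For regular distributions we can do without it, because adaptive queries approximate them multiplicatively up to a negligible error.

A distribution with density $f$ is {\em regular} if its virtual value $z-q(z)/f(z)$ is non-decreasing. We use the equivalent condition that $1/q$ is convex on the set where $q>0$~\cite{Ewerhart}. In this section each $\cD_e$ is regular, is supported in $[1,H]$, and has density at most a known bound $\Lambda\ge1$.

Given $\epsilon\in(0,1)$, set
\[
\gamma=\frac{\epsilon}{60},\qquad\rho=\exp(-\gamma),\qquad\tau=\frac{\epsilon}{14d^2H},\qquad K=\Big\lceil\frac{2H\Lambda}{\tau^2}\Big\rceil .
\]
Split $[1,H]$ into $K$ equal cells. For a fixed pair $e$, let $\pi_k$ be the probability of cell $k$, and put
\[
\pi_k^\circ=(1-\tau)\pi_k+\tau/K .
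\]
Let $\cD_e^\circ$ give mass $\pi^\circ_k$ to cell $k$ and be uniform within it. Any single $\pi_k^\circ$ can be computed with two value queries. The following lemma is proved after the theorem.

\begin{lemma}\label{lem:learn}
The total variation distance between $\cD_e$ and $\cD_e^\circ$ is at most $3\tau$. With $O(\gamma^{-1}\log^2(K/\gamma))$ adaptive value queries, the seller can find a probability vector $\hat\pi$ such that $\rho\pi_k^\circ\le\hat\pi_k\le\pi_k^\circ/\rho$ for every $k$.
\end{lemma}

\begin{algorithm}[htbp]
\caption{Mechanism $\cM_D$ for Regular Distributions}
\label{mech:dsic}
\begin{algorithmic}[1]
\STATE For each $e$, find $\hat\pi$ as in Lemma~\ref{lem:learn}. Let $\hD_e$ give mass $\hat\pi_k$ to cell $k$, uniformly within it.
\STATE Choose a DSIC mechanism $\hM$ with revenue at least $(1-\gamma)\OPT_D(\hD)$ under $\hD$.
\STATE Independently for each $e$, with probability $\rho$ let $e$ be live with $\xi_e=1$.
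\STATE For each other $e$, make up to $\lceil(2/\gamma)\ln(1/\tau)\rceil$ trials. In each trial draw $k$ from $\hat\pi$, query $\pi_k^\circ$, and accept $k$ with probability $1-\rho\pi^\circ_k/\hat\pi_k$. Replace $e$ with $w_e$ uniform in the first accepted cell, or with $w_e=1$ if all trials fail.
\STATE Run $\cM_{RS}$ with $\hM$ and these pairs $(\xi_e,w_e)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dsic}
For every $\epsilon\in(0,1)$, every downward-closed $\cF$ and every product prior $\cD$ of regular distributions on $[1,H]$ with densities at most $\Lambda$, mechanism $\cM_D$ is DSIC, makes
\[
O\Big(\frac{nm}{\epsilon}\log^2\frac{nmH\Lambda}{\epsilon}\Big)
\]
adaptive value queries, and has $\Rev(\cM_D;\cD)\ge(1-\epsilon)\OPT_D(\cD)$.
\end{theorem}

\begin{proof}
The query bound follows from Lemma~\ref{lem:learn} and Step 4. The mechanism is DSIC by the last part of Lemma~\ref{lem:rs}.

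Consider an ideal experiment in which the values are drawn from $\cD^\circ$ and the trials in Step 4 continue until one succeeds. Then a replaced pair has $w_e\sim(\hD_e-\rho\cD_e^\circ)/(1-\rho)$. This is the resampling from $\cD^\circ$ to $\hD$ in the proof of Theorem~\ref{thm:lipschitz}, and it has error $(2\gamma,0)$. Apply Lemma~\ref{lem:rs}, and then Theorem~\ref{thm:lipschitz} with $\hD$ and $\cD^\circ$ exchanged. The ideal revenue is at least
\[
(1-15\gamma)\OPT_D(\hD)\ge(1-29\gamma)\OPT_D(\cD^\circ).
\]

In a DSIC mechanism with values in $[1,H]$, the total expected payment at any profile lies in $[0,dH]$. The priors $\cD$ and $\cD^\circ$ are at total variation distance at most $3d\tau$. Hence
\[
\OPT_D(\cD^\circ)\ge\OPT_D(\cD)-3d^2H\tau .
\]

Each trial succeeds with probability $1-\rho\ge\gamma/2$, so all trials for a pair fail with probability at most $\tau$. The real and ideal experiments can therefore be coupled so that $(v,\xi,w)$ differs with probability at most $4d\tau$. By Lemma~\ref{lem:rs}, the total expected payment lies in $[0,dH]$ for every fixed $(v,\xi,w)$. Altogether,
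\[
\Rev(\cM_D;\cD)\ge(1-29\gamma)\OPT_D(\cD)-7d^2H\tau\ge(1-\epsilon)\OPT_D(\cD),
\]
where the last step uses $\OPT_D(\cD)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Write $q=q_e$ and $G=1/q$. With $G'$ the right derivative, the density is $f=G'q^2$. Here $G'$ is non-negative and non-decreasing, and $q$ is continuous and non-increasing.

\subparagraph{The distance.}
On the interval where $q\ge\tau$, the total decrease of $f$ is at most
\[
\int G'\,d(-q^2)=\int\frac{2f}{q}\,d(-q)\le2\Lambda\ln\frac1\tau .
\]
Since $0\le f\le\Lambda$, the total variation of the function $f$ on this interval is at most $\Lambda(1+4\ln\frac1\tau)$.

Let $\omega\le\tau^2/(2\Lambda)$ be the width of a cell. On the cells inside the interval, replacing $f$ by its cell averages changes it by at most $\omega\Lambda(1+4\ln\frac1\tau)$ in $L^1$. The other cells have total mass at most $\tau+\omega\Lambda$. So flattening $\cD_e$ within cells moves it by at most
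\[
\tau+\omega\Lambda\Big(2+2\ln\frac1\tau\Big)\le2\tau
\]
in total variation distance. Mixing in the uniform distribution adds at most $\tau$.

\subparagraph{The estimates.}
Let $1=q_0\ge q_1\ge\dots\ge q_K=0$ be the values of $q$ at the endpoints of the cells, and let $\theta=\gamma\tau/(4K)$. By binary search, find the last index $k^*$ with $q_{k^*}\ge\theta$. For $1\le k\le k^*$,
\[
\pi_k=\Delta_k\,q_{k-1}\,q_k,\qquad\text{where }\Delta_k=\frac1{q_k}-\frac1{q_{k-1}}\in[0,1/\theta].
\]
The sequence $q_k$ is monotone, and so is $\Delta_k$, because $G$ is convex. Each entry costs at most two queries. For every threshold $\theta\exp(l\gamma/6)$ in $[\theta,1/\theta]$, with $l$ an integer, use binary search to find where each sequence crosses it. This takes $O(\gamma^{-1}\log(1/\theta)\log K)$ queries, which is within the stated bound. It determines every entry that is at least $\theta$ up to a factor $\exp(\gamma/6)$, and identifies the entries below $\theta$.

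We now define estimates $\pi'_k$.
\begin{itemize}
\item If $k\le k^*$ and $\Delta_k\ge\theta$, multiply the three estimates. The result is within a factor $\exp(\gamma/2)$ of $\pi_k$.
\item If $k=k^*+1$, query $\pi_k$ directly.
\item In all other cases $\pi_k<\theta$, and we set $\pi'_k=0$.
\end{itemize}
In each case $(1-\tau)\pi'_k+\tau/K$ is within a factor $\exp(\gamma/2)$ of $\pi^\circ_k$. In the last case this holds because $\theta=(\gamma/4)(\tau/K)$. Normalizing these numbers to sum to $1$ changes them by a further factor of at most $\exp(\gamma/2)$, and gives $\hat\pi$.
\end{proof}

\end{document}
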